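# The subpower membership problem of three-element algebras is universal

Claude

*Autonomous unpublished manuscript*

**Abstract.** For a fixed finite algebra $\mathbf A$, the subpower membership problem $\mathrm{SMP}(\mathbf A)$ is to decide whether a tuple lies in the subalgebra of $\mathbf A^k$ generated by other given tuples. Its complexity has been classified for several families of algebras. We show that no such classification is possible in general: every problem in NP is polynomial-time equivalent to $\mathrm{SMP}(\mathbf A)$ for some algebra $\mathbf A$ with three elements and finitely many operations. In particular, there is no dichotomy unless P = NP. We also characterize the polynomial-time Turing degrees of all subpower membership problems, and we prove that tractability of $\mathrm{SMP}(\mathbf A)$ is undecidable. All of this persists under every strong linear Mal'tsev condition that does not imply a cube term.

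## 1 Introduction

Many tasks of computational algebra amount to deciding whether an element can be built from given generators. For vectors this is done by Gaussian elimination. For permutations it is also possible in polynomial time [12], while for arbitrary maps on a finite set it is PSPACE-complete [15]. One would like to explain such differences by the structure of the operations involved.

The *subpower membership problem* is a natural setting for this. One fixes a finite algebra $\mathbf A$ and asks, for given tuples $\mathbf a_1,\dots,\mathbf a_n,\mathbf b\in A^k$, whether $\mathbf a_1,\dots,\mathbf a_n$ generate $\mathbf b$ under the coordinatewise operations. The problem arose in the study of constraint satisfaction problems (CSPs) [13, 25]. Like a finite-domain CSP, it has a finite template, and its complexity depends only on a clone. For CSPs the clone determines, by a decidable criterion, whether the problem is in P or NP-complete [7, 27]. This suggests looking for a similar classification of $\mathrm{SMP}(\mathbf A)$.

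One line of work concerns Mal'tsev algebras and, more generally, algebras with a *cube term*. For these the problem is in NP [19, 9], and it was asked in [25, 13] whether it is always in P. Positive answers include supernilpotent Mal'tsev algebras [19] and algebras with a cube term in residually small varieties [9]. Kompatscher [14] settled a class of 2-nilpotent algebras, which was later enlarged in [11, 26].

Without a cube term, the problem can be EXPTIME-complete, as shown by Kozik [16]. There are semigroups for which it is PSPACE-complete, and P versus NP-complete dichotomies hold for commutative semigroups [8] and for bands [24]. Shriner [22] showed that EXPTIME-completeness occurs under every strong linear Mal'tsev condition that does not imply a cube term. To our knowledge, every subpower membership problem whose complexity has been determined is in P, or is complete for NP, PSPACE or EXPTIME.

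Our first result is that this short list is misleading. By Theorem 16, **every problem in NP is polynomial-time many-one equivalent to the subpower membership problem of a three-element algebra**. So one such algebra has a problem equivalent to graph isomorphism, and NP-intermediate cases exist if P ≠ NP. Every level of the polynomial hierarchy has a complete problem of this form (Corollary 17). Without any complexity assumption, it is undecidable whether a given three-element algebra has a tractable problem (Theorem 18). The size three is optimal, since two-element algebras are always tractable (Appendix A).

These statements follow from our main result, Theorem 14. It says that subpower membership captures the membership problem for *every* closure operator given by polynomial-time checkable rules on words of equal length. Since each $\mathrm{SMP}(\mathbf A)$ is itself such a problem, this determines the possible polynomial-time Turing degrees exactly. The algebra can moreover be chosen to satisfy any strong linear Mal'tsev condition that does not imply a cube term (Corollary 19). For example, the results hold in congruence 3-permutable varieties, one step beyond the Mal'tsev (2-permutable) case.

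The difficulty lies in the upper bound. Simulating machines by coordinatewise operations is a known way to prove hardness [15, 16, 8]. But an instance may use any tuples as generators and as target, including corrupted intermediate states of the simulation, and none of these instances may be harder than the problem being encoded. We therefore add operations that are useless on intended instances but make malformed ones easy. Encoding words by labelled paths while neutralizing all other structures is an idea from the non-dichotomy theorems of Feder and Vardi [10] and of Bodirsky and Grohe [5]. Our treatment of Mal'tsev conditions builds on Shriner's construction [22], which adjoins an absorbing element and gives a reduction in one direction.

Section 2 fixes notation. Section 3 translates generation problems into a problem about colourings of directed graphs. Section 4 translates that problem into subpower membership and proves Theorem 14. Section 5 derives the consequences, and Section 6 discusses limitations and further questions.

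## 2 Preliminaries

We refer to [3] for universal algebra and to [1] for complexity theory. We write $[n]=\{1,\dots,n\}$, and $\mathbf a(j)$ for the $j$-th entry of a tuple $\mathbf a$. The truth value of a statement $\varphi$ is $[\![\varphi]\!]\in\{0,1\}$.

### 2.1 Algebras and partial algebras

All algebras are finite and have finitely many basic operations, each of positive arity. In a *partial algebra* $\mathbf A$ the operations may be partial. An operation is then defined on tuples from $A^k$ if it is defined in every coordinate. We write $\mathrm{Sg}(\mathbf a_1,\dots,\mathbf a_n)$ for the closure of the given tuples under the basic operations.

> $\mathrm{SMP}(\mathbf A)$
> INPUT: $\mathbf a_1,\dots,\mathbf a_n,\mathbf b\in A^k$, where $n,k\ge 1$.
> QUESTION: Is $\mathbf b\in \mathrm{Sg}(\mathbf a_1,\dots,\mathbf a_n)$?

The $j$-th *row* of an instance is $(\mathbf a_1(j),\dots,\mathbf a_n(j))$. A tuple is *consistent* if it has equal entries at coordinates with equal rows. Every generated tuple is consistent. Conversely, if $A=\{0,1\}$, then the closure of the generators under NAND contains every consistent tuple, because NAND generates all Boolean functions.

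### 2.2 Generation problems

For decision problems $X,Y$ and $r\geq 1$, we write $X\le_r Y$ if there is a polynomial-time algorithm that, given an instance of $X$, does one of the following:

- it answers the instance directly, or
- it outputs at most $r$ instances of $Y$, all of which are positive if and only if the input is.

If $Y$ has both positive and negative instances, $X\le_1Y$ is ordinary many-one reducibility. We write $X\equiv Y$ if $X\le_1Y$ and $Y\le_1X$.

**Definition 1.** An *$r$-ary rule system* over a finite alphabet $\Omega$ is a polynomial-time decidable set $H$ of tuples $(x_0,x_1,\dots,x_r)$, each consisting of non-empty words of equal length. For $X\subseteq\Omega^m$, let $\mathrm{cl}_H(X)$ be the least superset of $X$ that contains $x_0$ whenever it contains $x_1,\dots,x_r$ and $(x_0,\dots,x_r)\in H$.

> $\mathrm{GEN}(H)$
> INPUT: A list $X$ of words of some length $m\geq 1$, and a word $x$ of length $m$.
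> QUESTION: Is $x\in\mathrm{cl}_H(X)$?

This is a length-preserving, relational version of the generation problems of Böhler, Glaßer, Schwarz and Wagner [6].

**Observation 2.** *Every $\mathrm{SMP}(\mathbf A)$ is of the form $\mathrm{GEN}(H)$.*

*Proof.* Take $\Omega=A$. Let $H$ be the union of the graphs of the basic operations acting on tuples, padded with dummy arguments to a common arity. ∎

### 2.3 Cube terms and blockers

A term $t$ is a *cube term* if for every argument position $i$ some identity $t(z_1,\dots,z_r)\approx y$ holds in which all $z_j\in\{x,y\}$ and $z_i=x$. Mal'tsev terms and near-unanimity terms are examples. A finite algebra has a cube term if and only if it has few subpowers [4].

A *strong linear Mal'tsev condition* is a finite set of identities with at most one operation symbol on each side. An algebra satisfies it if the symbols can be interpreted by term operations so that the identities hold.

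**Definition 3.** A *blocker* of an algebra $\mathbf B$ is a set $\emptyset\ne C\subsetneq B$ such that every basic operation $f$ has a position $i$ for which $b_i\in C$ implies $f(b_1,\dots,b_r)\in C$.

For example, $\{1\}$ is a blocker of the implication algebra $(\{0,1\},\to)$.

**Lemma 4.**
1. *Every finite idempotent algebra without a cube term has a subalgebra with a blocker.*
2. *Every strong linear Mal'tsev condition $\mathcal M$ that does not imply a cube term holds in a two-element algebra with a blocker.*

*Proof.* Item (1) is a theorem of Marković, Maróti and McKenzie [18].

For (2) we follow the argument of [22]. For a symbol $f$ of $\mathcal M$ and $\mathbf a\in\{0,1\}^r$, put $f(\mathbf a)=1$ if and only if $\mathcal M$ implies $f(x_{\mathbf a(1)},\dots,x_{\mathbf a(r)})\approx x_1$. Note that $\mathcal M$ does not imply $x_0\approx x_1$. So a side of an identity of $\mathcal M$ evaluates to $1$ under an assignment $\alpha$ if and only if $\mathcal M$ proves it equal to $x_1$ after the substitution $v\mapsto x_{\alpha(v)}$. Hence both sides have the same value, and $\mathcal M$ holds.

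If $\{0\}$ were not a blocker, some $f$ would have, for each $i$, a tuple $\mathbf a$ with $\mathbf a(i)=0$ and $f(\mathbf a)=1$. Then $\mathcal M$ would imply that $f$ is a cube term. ∎

## 3 Derivations on networks

In this section we replace words by colourings of directed graphs, and rules by conditions that are checked edge by edge. The intended graphs are paths, but we have to control all others as well.

**Definition 5.** A *network* is a finite directed graph $(V,E)$ with a labelling $\lambda\colon V\to\Lambda=\{\text{source},\text{inner},\text{sink}\}$ such that no edge enters a source or leaves a sink. A *route* is a directed walk from a source to a sink. The network is *trim* if $V\neq\emptyset$ and every vertex lies on a route.

Let $Q$ be a finite set of colours. A *local rule* of arity $r\ge1$ consists of a finite non-empty set $W$ and a binary relation $\Gamma$ on $\Lambda\times Q^{r+1}\times W$. It *derives* a colouring $c_0\colon V\to Q$ from colourings $c_1,\dots,c_r$ if there is $w\colon V\to W$ such that $(\lambda,c_0,\dots,c_r,w)$ maps every edge into $\Gamma$.

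For a finite set $\mathcal L$ of local rules over $Q$, we consider the following problem.

> $\mathrm{DER}(\mathcal L)$
> INPUT: A trim network and colourings $c_1,\dots,c_n,c$.
> QUESTION: Is $c$ derivable from $c_1,\dots,c_n$ by zero or more applications of rules in $\mathcal L$?

In a trim network every non-source has an incoming edge and every non-sink has an outgoing edge. In particular, local rules can also express conditions on single vertices.

### 3.1 The rules

Fix an $r$-ary rule system $H$ over $\Omega$. Let $M$ be a deterministic one-tape Turing machine that decides $H$. Its input is a word over $\Omega^{r+1}$ in cells $1,\dots,m$, and its head starts on cell $1$.

By the standard oblivious simulation (see [1, Chapter 1]), we may assume the following. There is a polynomially bounded function $T$ with $T(m)>m$ such that, on every input of length $m$, the machine halts after exactly $T(m)$ steps, on cell $1$, having visited only cells in $[T(m)-1]$. We can compute $T(m)$ by running $M$. A halting configuration is regarded as repeating forever.

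Let $\Delta$ be the set of cell contents, that is, tape symbols with or without the head and its state. Let $\delta\colon\Delta^3\to\Delta$ give the next content of a cell from the contents of its left neighbour, itself and its right neighbour. Put $\Omega_\square=\Omega\cup\{\square\}$ and identify $(\square,\dots,\square)\in\Omega_\square^{r+1}$ with the blank tape symbol. Our set of colours is
$$Q=\Omega_\square\ \cup\ \big(\Omega_\square^{r+1}\times\Delta\times\{0,1\}\big).$$

A *word colouring* takes all its values in the first part. A *run colouring* takes all its values in the second part, and we write it as $(y,z,\sigma)$ with $y=(y_0,\dots,y_r)$. Here $y$ stores a proposed inference, $z$ is the tape on which it is checked, and $\sigma$ is a clock that sweeps through the network.

Call $y$ *admissible* if each $y(v)$ is blank or lies in $\Omega^{r+1}$, all sources and sinks are blank, no out-neighbour of a source is blank, and all out-neighbours of blank inner vertices are blank. The set $\mathcal L$ consists of the following local rules.

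**Start** derives $(y,z,\sigma)$ from the word colourings $y_1,\dots,y_r$ if:
- $y$ is admissible, and $\sigma$ is $1$ exactly on the sources;
- each $z(v)$ has tape symbol $y(v)$, and sources carry no head;
- for every edge $(u,v)$, the content $z(v)$ carries the head in its initial state if $u$ is a source, and carries no head otherwise.

For each $y$ there is at most one such run colouring. We denote it by $\mathrm{init}(y)$.

**Step**$_\gamma$, one rule for each $\gamma\in\Omega_\square^{r+1}$, derives $(y,z',\sigma')$ from $(y,z,\sigma)$ if:
- $\sigma=0$ on sinks, $\sigma'=1$ on sources, and $\sigma'(v)=\sigma(u)$ for every edge $(u,v)$;
- $y(v)=\gamma$ whenever $\sigma(v)=0$ and $\sigma'(v)=1$;
- $z'=z$ on sources and sinks;
- there are $z^-,z^+\colon V\to\Delta$ such that $z^-(v)=z(u)$ and $z^+(u)=z(v)$ for every edge $(u,v)$, and $z'(v)=\delta(z^-(v),z(v),z^+(v))$ for every inner $v$.

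**Stop** derives $y_0$ from $(y,z,\sigma)$ if $\sigma=1$ on sinks and every out-neighbour of a source carries the head in the accepting state.

### 3.2 Runs on arbitrary trim networks

Fix a trim network. The *run* of a run colouring is the maximal sequence obtained from it by Step rules, starting with the colouring itself.

**Lemma 6.** *The run of any run colouring is unique, has at most $|V|$ steps, and can be computed in polynomial time.*

*Proof.* As the network is trim, the edge conditions determine $\sigma'$ everywhere, and they determine $z^-$ and $z^+$ on inner vertices. So there is at most one successor, whatever $\gamma$ is, and we can compute it.

After $t\geq1$ steps, $\sigma$ is $1$ on every vertex that is reached from a source by a walk of length less than $t$. Some route has length less than $|V|$. Hence after $|V|$ steps $\sigma$ is $1$ on a sink, and no further step applies. ∎

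The network is *graded of height $N$* if all routes have length $N$. Then all walks from sources to a vertex $v$ have the same length, the *level* of $v$. Level $0$ consists of the sources and level $N$ of the sinks. For $x\in\Omega^m$ with $1\le m<N$, let $\langle x\rangle$ be the word colouring that is $x(i)$ on level $i\in[m]$ and $\square$ elsewhere.

**Lemma 7.** *For $y\colon V\to\Omega_\square^{r+1}$ the following are equivalent:*
1. *$\mathrm{init}(y)$ exists, and Stop applies to a member of its run.*
2. *The network is graded of some height $N$, and $y=(\langle x_0\rangle,\dots,\langle x_r\rangle)$ for some $(x_0,\dots,x_r)\in H$ whose words have length $m$ with $T(m)\le N$.*

*Proof.* Assume (1). Let $(y,z_t,\sigma_t)$ be the colouring after $t$ steps, and suppose that Stop applies at $t=N$. If $v$ ends a walk of length $d$ from a source, then induction on $d$ gives
$$\sigma_t(v)=[\![t\ge d]\!]\qquad(0\le t\le N).$$
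If $v$ is a sink, then $\sigma_N(v)=1$, and $\sigma_t(v)=0$ for $t<N$. So $d=N$, and the network is graded of height $N$.

Step number $t$ switches $\sigma$ from $0$ to $1$ exactly on level $t$. Hence $y$ is constant on each level. By admissibility, $y=(\langle x_0\rangle,\dots,\langle x_r\rangle)$ for words of a common length $m$ with $1\le m<N$.

By induction on $t$, the map $z_t$ is constant on each level. It shows cells $1,\dots,N-1$ of $M$ after $t$ steps on input $(x_0,\dots,x_r)$, unless the head has left these cells, in which case no vertex carries a head any more. Since Stop applies, $M$ has accepted by time $N$. This gives (2).

Conversely, assume (2). Then $\mathrm{init}(y)$ exists, and $N$ steps can be made, using in step $t$ the value of $y$ on level $t$ as $\gamma$. The head stays in $[N-1]$, and $M$ accepts on cell $1$ by time $N$. So Stop applies. ∎

**Proposition 8.** $\mathrm{GEN}(H)\le_1\mathrm{DER}(\mathcal L)\le_r\mathrm{GEN}(H)$.

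*Proof.* Consider an instance $c_1,\dots,c_n,c$ of $\mathrm{DER}(\mathcal L)$. Let $G_{\rm run}$ be the set of all members of the runs of those $c_i$ that are run colourings. Let $G_{\rm word}$ consist of the word colourings among the $c_i$, together with all results of applying Stop to members of $G_{\rm run}$. By Lemma 6 both sets can be computed in polynomial time.

Only Start and Step produce run colourings, and Step does not change $y$. Therefore:

**(a)** A run colouring $(y,z,\sigma)$ is derivable if and only if it lies in $G_{\rm run}$, or it lies on the run of $\mathrm{init}(y)$ and $y_1,\dots,y_r$ are derivable.

Only Stop produces word colourings. By (a) and Lemma 7, the derivable word colourings thus form the closure of $G_{\rm word}$ under the inferences described in Lemma 7(2). Therefore:

**(b)** A word colouring $c$ is derivable if and only if $c\in G_{\rm word}$, or the network is graded of some height $N$, $c=\langle x\rangle$ with $T(|x|)\le N$, and
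$$x\in\mathrm{cl}_H\big(\{x'\in\Omega^{|x|} : \langle x'\rangle\in G_{\rm word}\}\big).$$

A colouring of neither kind is derivable only if it is one of the $c_i$. Gradedness can be tested by breadth-first search. So (b) needs at most one instance of $\mathrm{GEN}(H)$, and (a) needs at most $r$. This proves the second reduction.

For the first reduction, take an instance of $\mathrm{GEN}(H)$ with words of length $m$. Use the directed path with $T(m)$ edges, and replace each word $x$ by $\langle x\rangle$. Correctness follows from (b). ∎

Note the role of storing $y$ throughout a run. An intermediate state used as a target determines where its run began, and an intermediate state used as a generator yields at most one new word colouring. So neither leads to a search problem.

## 4 From networks to three-element algebras

We now pass from local rules to partial algebras, then to partial algebras on $\{0,1\}$, and finally to total algebras. Each step preserves the problem up to $\equiv$.

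### 4.1 Partial algebras

**Proposition 9.** *For every finite set $\mathcal L$ of local rules there is a finite partial algebra $\mathbf D$ with $\mathrm{SMP}(\mathbf D)\equiv\mathrm{DER}(\mathcal L)$.*

*Proof.* We may assume that $\mathcal L$ contains the rule that derives each colouring from itself, and that $Q\cap\{0,1\}=\emptyset$. Put $Q'=Q\cup\{0,1\}$. The elements of $\mathbf D$ are the pairs
$$((\ell,x),(\ell',x'))\in(\Lambda\times Q')^2\quad\text{with }\ell\ne\text{sink and }\ell'\neq\text{source}.$$
We speak of the left and right *half* of an element, and of the *label* and *value* of a half. An operation is defined only if all its arguments have the same pair of labels, and the result has these labels too. There are two kinds of operations.

**(O1)** For every $g\colon\Lambda\times Q'\times Q'\to\{0,1\}$ there is a binary operation. In each half it applies $g$ to the label and the two values.

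**(O2)** For every rule $(W,\Gamma)$ of arity $r$, fix a surjection $\{0,1\}^e\to Q\times W\times\{0,1\}^2$. There is an operation of arity $r+e$, whose first $r$ arguments must have values in $Q$ and whose last $e$ arguments must have values in $\{0,1\}$. The left halves then provide $\ell,x_1,\dots,x_r$ and, through the surjection, $(x_0,w,\alpha,\beta)$. The right halves provide the corresponding primed data. The result is $((\ell,x_0),(\ell',x_0'))$, and it is defined if and only if:

- $\alpha\le\alpha'$, and $\alpha=1$ if $\ell$ is a source;
- $\beta'\le\beta$, and $\beta'=1$ if $\ell'$ is a sink;
- if $\alpha=\beta'=1$, then $((\ell,x_0,\dots,x_r,w),(\ell',x_0',\dots,x_r',w'))\in\Gamma$.

Consider a network without isolated vertices. Its *core* is the subnetwork induced on the vertices that lie on routes; it is trim or empty. For $f\colon V\to Q'$, define $\hat f\in D^E$ by
$$\hat f(u,v)=((\lambda(u),f(u)),(\lambda(v),f(v))).$$

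*Claim.* Suppose that $v\mapsto(\lambda(v),f_1(v),\dots,f_n(v))$ is injective. Then $\mathrm{Sg}(\hat f_1,\dots,\hat f_n)$ consists of:

1. the generators;
2. all $\hat f$ with $f\colon V\to\{0,1\}$;
3. all $\hat c$ with $c\colon V\to Q$ whose restriction to the core is derivable from the restrictions of the $Q$-valued $f_i$.

For an empty core, the condition in (3) is read as "some $f_i$ is $Q$-valued".

To prove the claim, note first that the operations act on the two halves separately, so every generated tuple has the form $\hat f$. The operations (O1) produce only tuples as in (2). By injectivity they produce the indicator function of each vertex, and hence all tuples in (2).

The last $e$ arguments of (O2) therefore amount to an arbitrary choice of functions $c_0,w,\alpha,\beta$ on $V$. The least permitted $\alpha$ marks the vertices reachable from a source. The least permitted $\beta$ marks the vertices from which a sink is reachable. For these choices, $\Gamma$ is tested exactly on the edges of the core, and for other choices it is tested on a superset. So (O2) can produce $\hat c_0$ from $\hat c_1,\dots,\hat c_r$ if and only if the rule derives $c_0$ from $c_1,\dots,c_r$ on the core. The identity rule lets us change values outside the core freely. This proves the claim.

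To reduce $\mathrm{DER}(\mathcal L)$ to $\mathrm{SMP}(\mathbf D)$, take as generators $\hat c_1,\dots,\hat c_n$ and the tuples of the indicator functions of all vertices. Take $\hat c$ as the target.

Conversely, let an instance of $\mathrm{SMP}(\mathbf D)$ be given. Generators whose labels differ from those of $\mathbf b$ in some coordinate cannot contribute to $\mathbf b$, so we delete them. If none remain, we answer no. In each row, the left halves now determine an element of $\Lambda\times (Q')^n$, and so do the right halves. Take these elements as vertices, and let each row be an edge from its left vertex to its right vertex.

Up to repeated coordinates, the generators are $\hat f_1,\dots,\hat f_n$, where $f_i$ is the projection to the $i$-th copy of $Q'$. If $\mathbf b$ does not come from a function on the vertices in the same way, we answer no. Otherwise the claim either answers the instance or turns it into one instance of $\mathrm{DER}(\mathcal L)$. ∎

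### 4.2 Partial algebras on two elements

Let $\mathbf D$ be any finite partial algebra. We may assume that $D=[s-3]$ for some $s\ge4$, and that the identity map is a basic operation. We construct a partial algebra $\mathbf D'$ on $\{0,1\}$, and call its tuples *vectors*.

A single bit cannot tell an operation what role a coordinate plays. So every operation receives $s$ extra arguments that supply this information. We identify $\{0,1\}^s$ with the set of subsets of $[s]$, and call the following subsets *types*:

- the *control types* $\{i\}$ for $i\in[s]$, $\{i,i+1\}$ for $i\in[s-1]$, and $\ast=\{1,2,3\}$;
- the *ordinary types* $\theta_c=[c+3]$ for $c\in D$.

For a type $\theta$, put $\varepsilon(\theta)=[\![\theta=\ast]\!]$. The first $s$ arguments of each operation of $\mathbf D'$ form a subset $\theta\subseteq[s]$, and the operation is undefined unless $\theta$ is a type. The *main operations* are the following.

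**(M1)** The two operations $\theta\mapsto0$ and $\theta\mapsto\varepsilon(\theta)$.

**(M2)** An operation with arguments $(\theta,x,y)$. For ordinary $\theta$ it returns $\mathrm{NAND}(x,y)$. For a control type $\theta$ it requires $x=y=0$ and returns $0$.

**(M3)** For each basic operation $h$ of $\mathbf D$, of arity $r$, an operation with arguments $(\theta,x_1,\dots,x_r,d_1,\dots,d_e)$. Through a fixed surjection, the bits $d_1,\dots,d_e$ name an *instruction*. This is either $\mathrm{apply}(u_1,\dots,u_r)$ with $(u_1,\dots,u_r)$ in the domain of $h$, or $\mathrm{skip}(a,S)$ with $a\in D$ and $S\subseteq D$.

- For a control type $\theta$, the operation requires all $x_i=\varepsilon(\theta)$ and all $d_i=0$. It returns $\varepsilon(\theta)$.
- For $\theta=\theta_c$ and $\mathrm{apply}(u_1,\dots,u_r)$, it requires $x_i=[\![u_i=c]\!]$ for all $i$. It returns $[\![h(u_1,\dots,u_r)=c]\!]$.
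- For $\theta=\theta_c$ and $\mathrm{skip}(a,S)$, it requires $c\ne a$. It returns $[\![c\in S]\!]$.

There are also *escape operations*. They apply when a control type is missing, or when the roles of the coordinates are ambiguous.

**(E1)** For each control type $\theta'$, an operation with arguments $(\theta,y,z)$. It requires $\theta\neq\theta'$ and returns $\mathrm{NAND}(y,z)$.

**(E2)** An operation with arguments $(\theta,\eta,x,y,z)$, where $\eta\in\{0,1\}^s$. If $\theta$ is a control type, it requires $\eta$ to be a type. It returns $x$ if $\eta=\theta$, and $\mathrm{NAND}(y,z)$ otherwise.

For an $s$-tuple $p=(\mathbf p_1,\dots,\mathbf p_s)$ of vectors, write $p(j)=\{i:\mathbf p_i(j)=1\}$. We call $p$ a *frame* if every $p(j)$ is a type. A frame divides the coordinates into control and ordinary ones, and it defines the vector $\varepsilon_p$ with entries $\varepsilon(p(j))$. An $s$-tuple $q$ of vectors is *compatible* with $p$ if $q(j)$ is a type at every control coordinate $j$ of $p$.

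An instance of $\mathrm{SMP}(\mathbf D')$ is *rigid with frame $p$* if:

- $p$ is a frame of generators in which every control type occurs;
- $\mathbf 0$ and $\varepsilon_p$ are generators;
- $p$ is the only $s$-tuple of generators that is compatible with $p$.

**Lemma 10.** *In polynomial time we can either answer an instance of $\mathrm{SMP}(\mathbf D')$, or transform it into an equivalent rigid instance together with its frame.*

*Proof.* Let $R$ be the set of generated vectors. If $\mathbf b$ is inconsistent, we answer no. Otherwise we search the $n^s$ tuples of generators for a frame. If there is none, no operation applies, and we only need to check whether $\mathbf b$ is a generator.

Let $p$ be a frame of generators. If some control type does not occur in $p$, then $R$ is closed under NAND by (E1), and we answer yes. Otherwise we add $\mathbf 0$ and $\varepsilon_p$ to the generators; they lie in $R$ by (M1). We then search for an $s$-tuple $q\ne p$ of generators that is compatible with $p$. If there is none, the instance is rigid.

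Suppose that we find $q$, and let $F=\{j:q(j)\ne p(j)\}\neq\emptyset$. By (E2), the projection of $R$ to $F$ is closed under NAND, so it contains all consistent vectors on $F$. Applying (E2) with equal last two arguments, we can thus overwrite any member of $R$ on $F$ by any consistent vector. In particular, we can overwrite it by a constant or by $\mathbf b|_F$.

If $F$ contains all coordinates, we answer yes. Otherwise we claim that deleting the coordinates in $F$ does not change the answer. Clearly a derivation of $\mathbf b$ restricts to the remaining coordinates. Conversely, a derivation on the remaining coordinates can be lifted step by step. Before applying an operation, we overwrite its arguments on $F$ by constants that form a tuple in its domain. At the end we overwrite the result by $\mathbf b|_F$.

So we delete $F$ and start again. There are at most $k$ rounds, and each adds at most two generators. ∎

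Now fix a rigid instance with frame $p$. A *data vector* is a vector that is $0$ at all control coordinates. A *code vector* is one that agrees with $\varepsilon_p$ at all control coordinates. No vector is both, since $\ast$ occurs in $p$.

Two ordinary coordinates lie in the same *cell* if all data vectors among the generators agree on them. A cell is *complete* if all ordinary types occur in it. Let $J$ be the set of complete cells. A code vector $\mathbf x$ is *uniform* if its entry at an ordinary coordinate depends only on the cell and the type of that coordinate. It *encodes* $\mathbf u\in D^J$ if
$$\mathbf x(j)=[\![\mathbf u(Z)=c]\!]\quad\text{for all }Z\in J\text{ and all }j\in Z\text{ of type }\theta_c .$$
A code vector encodes at most one tuple. Let $U\subseteq D^J$ be the set of tuples encoded by generators.

**Lemma 11.** *In a rigid instance, a vector $\mathbf b$ that is not a generator is generated if and only if one of the following holds:*
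1. *$\mathbf b$ is a data vector that is constant on each cell;*
2. *$\mathbf b$ is a uniform code vector, and either $J=\emptyset$ or $\mathbf b$ encodes an element of $\mathrm{Sg}_{\mathbf D^J}(U)$.*

*Proof.* Let $R$ be the closure of the generators under the main operations, used only with the frame $p$. Every member of $R$ that is not a generator is a data vector or a code vector.

We first show that $R$ is closed under all operations. Let $q$ be an $s$-tuple from $R$ that is compatible with $p$. Replace each entry of $q$ that is not a generator by $\mathbf 0$ or $\varepsilon_p$, whichever agrees with it at the control coordinates. This gives a compatible tuple of generators, which equals $p$ by rigidity. But $\mathbf p_i$ is $1$ at a coordinate of type $\{i\}$, where $\mathbf 0$ and $\varepsilon_p$ vanish. So no entry was replaced, and $q=p$.

In particular, $p$ is the only frame in $R$. Hence (E1) never applies, and (E2) only returns its argument $x$. So $R$ is the set of all generated vectors.

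By (M2), the data vectors in $R$ are exactly those that are constant on each cell. An application of (M3) therefore takes code vectors from $R$, chooses one instruction for each cell, and returns a uniform code vector. On a complete cell, no skip instruction is permitted. On an incomplete cell we may use $\mathrm{skip}(a,S)$, with $\theta_a$ a missing type and $S$ arbitrary, whatever the code vectors are.

Consequently, if $J\ne\emptyset$, then (M3) applies to code vectors exactly when they encode tuples on which $h$ is defined, and the result encodes the value of $h$. By induction, the tuples encoded by members of $R$ are exactly those in $\mathrm{Sg}_{\mathbf D^J}(U)$. This shows that (1) or (2) is necessary.

For the sufficiency of (2), take a member of $R$ that encodes the same tuple as $\mathbf b$, or take $\varepsilon_p$ if $J=\emptyset$. Apply (M3) for the identity operation, choosing the set $S$ on each incomplete cell according to $\mathbf b$. The result is $\mathbf b$. ∎

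**Proposition 12.** *For every finite partial algebra $\mathbf D$ there is a partial algebra $\mathbf D'$ on $\{0,1\}$ with $\mathrm{SMP}(\mathbf D')\equiv\mathrm{SMP}(\mathbf D)$.*

*Proof.* Lemmas 10 and 11 give $\mathrm{SMP}(\mathbf D')\le_1\mathrm{SMP}(\mathbf D)$.

Conversely, let $\mathbf u_1,\dots,\mathbf u_n,\mathbf v\in D^k$. Take one coordinate of each control type, and one coordinate of type $\theta_c$ for each $(j,c)\in[k]\times D$. Let $p$ be the frame with these types. For $\mathbf u\in D^k$, let $\mathbf u^\ast$ be the code vector with entry $[\![\mathbf u(j)=c]\!]$ at $(j,c)$. The target is $\mathbf v^\ast$, and the generators are:

- $\mathbf p_1,\dots,\mathbf p_s$, $\mathbf 0$ and $\varepsilon_p$;
- the indicator vectors of the sets $\{j\}\times D$;
- $\mathbf u_1^\ast,\dots,\mathbf u_n^\ast$.

We check that this instance is rigid. Let $q=(\mathbf q_1,\dots,\mathbf q_s)$ be a compatible tuple of generators. At the coordinate of type $\{i\}$, the only generator with entry $1$ is $\mathbf p_i$. Types are non-empty, so every $\mathbf p_i$ occurs in $q$. Hence $\mathbf q_i=\mathbf p_{\varphi(i)}$ for a permutation $\varphi$ of $[s]$, and $\varphi^{-1}$ maps every control type to a type.

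The two-element types are the edges of the path $1,2,\dots,s$, so $\varphi$ is the identity or the reflection of this path. The only three-element type is $\{1,2,3\}$, and $s\ge4$, so $\varphi$ is the identity.

The cells are the sets $\{j\}\times D$, all of them are complete, and $U=\{\mathbf u_1,\dots,\mathbf u_n\}$. By Lemma 11, $\mathbf v^\ast$ is generated if and only if $\mathbf v$ is. ∎

### 4.3 Total algebras

It remains to make the operations total. We use a new value for "undefined", and we make sure that asking for this value in the target adds no difficulty.

**Proposition 13.** *Let $\mathbf D$ be a partial algebra on $\{0,1\}$, and let $\mathbf B$ be a finite algebra with a blocker $C$. Then the subalgebra of $\mathbf B^2$ with universe $A=B^2\setminus(B\setminus C)^2$ has an expansion $\mathbf A$ with $\mathrm{SMP}(\mathbf A)\equiv\mathrm{SMP}(\mathbf D)$.*

*Proof.* Define a surjection $\pi\colon A\to\{0,1,\bot\}$ by
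$$\pi(b,b')=\begin{cases}0&\text{if } b\notin C,\\ 1&\text{if } b'\notin C,\\ \bot&\text{if } b,b'\in C,\end{cases}$$
and fix a right inverse $\iota$ of $\pi$. For $x,y\in A$, write $y\preceq x$ if $\pi(y)\in\{\pi(x),\bot\}$. Call an operation $g$ on $A$ *lowering* if it has a position $i$ such that always $g(x_1,\dots,x_r)\preceq x_i$. Since $C$ is a blocker, the basic operations of $\mathbf B^2$ preserve $A$ and are lowering on it.

We obtain $\mathbf A$ by adding all lowering operations of arity at most $3$ and, for each basic operation $h$ of $\mathbf D$, the operation
$$h^+(x_1,\dots,x_r)=\begin{cases}\iota(h(\pi x_1,\dots,\pi x_r))&\text{if all }\pi x_i\neq\bot\text{ and } h\text{ is defined there},\\ \iota(\bot)&\text{otherwise.}\end{cases}$$

Given $\mathbf a_1,\dots,\mathbf a_n,\mathbf b\in A^k$, let $K=\{j:\pi\mathbf b(j)\ne\bot\}$. If $K\neq\emptyset$, let $S\subseteq\{0,1\}^K$ be generated in $\mathbf D^K$ by those tuples $\pi\mathbf a_i|_K$ that have no entry $\bot$. We claim that
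$$\mathbf b\in\mathrm{Sg}(\mathbf a_1,\dots,\mathbf a_n)\iff \mathbf b\text{ is consistent, and }K=\emptyset\text{ or }\pi\mathbf b|_K\in S.\tag{1}$$
This gives $\mathrm{SMP}(\mathbf A)\le_1\mathrm{SMP}(\mathbf D)$. It also shows that applying $\iota$ to all entries is a reduction in the other direction.

For "$\Rightarrow$", assume $K\neq\emptyset$. Consider the set of all $\mathbf x\in A^k$ such that $\pi\mathbf x|_K$ has an entry $\bot$ or lies in $S$. It contains the generators and is closed under each $h^+$. It is also closed under lowering operations: if a result has no $\bot$ on $K$, then its image under $\pi$ agrees on $K$ with that of one argument. So this set contains $\mathbf b$, and hence $\pi\mathbf b|_K\in S$.

For "$\Leftarrow$", we first find a generated tuple $\mathbf x$ with $\mathbf b(j)\preceq\mathbf x(j)$ for all $j$. If $K=\emptyset$, take $\mathbf x=\mathbf a_1$. Otherwise repeat a derivation of $\pi\mathbf b|_K$ using the operations $h^+$.

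For $x\in A$, let ${\downarrow}x=\{y:y\preceq x\}$. Choose $0_x,1_x\in{\downarrow}x$, distinct whenever $|{\downarrow}x|\geq2$. For $c\in A$, the following operations are lowering in their first argument:

- $\mathrm{test}_c(x,y)$ is $1_x$ if $y=c$, and $0_x$ otherwise;
- $\mathrm{and}(x,y,z)$ is $1_x$ if $y=z=1_x$, and $0_x$ otherwise;
- $\mathrm{set}_c(x,y,z)$ is $c$ if $z=1_x$ and $c\preceq x$; in all other cases it is $y$ if $y\preceq x$, and $0_x$ if not.

For $j\in[k]$, combine the tuples $\mathrm{test}_{\mathbf a_i(j)}(\mathbf x,\mathbf a_i)$, $i\in[n]$, by $\mathrm{and}(\mathbf x,\cdot,\cdot)$, and call the result $\mathbf e_j$. At a coordinate $l$ with $|{\downarrow}\mathbf x(l)|\ge2$, we have $\mathbf e_j(l)=1_{\mathbf x(l)}$ if and only if rows $l$ and $j$ are equal.

Start with $\mathbf y=\mathbf x$. For $j=1,\dots,k$, replace $\mathbf y$ by $\mathrm{set}_{\mathbf b(j)}(\mathbf x,\mathbf y,\mathbf e_j)$. Throughout, $\mathbf y(l)\preceq\mathbf x(l)$ for all $l$. If $|{\downarrow}\mathbf x(l)|=1$, this already forces $\mathbf y(l)=\mathbf b(l)$. Otherwise step $l$ sets $\mathbf y(l)=\mathbf b(l)$, and by consistency no later step changes it. So in the end $\mathbf y=\mathbf b$, which proves (1). ∎

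We can now state our main result.

**Theorem 14.** *Let $H$ be an $r$-ary rule system, and let $\mathbf B$ be a finite algebra with a blocker. Then there is a finite algebra $\mathbf A$, which is an expansion of a subalgebra of $\mathbf B^2$ by finitely many operations, such that*
$$\mathrm{GEN}(H)\ \le_1\ \mathrm{SMP}(\mathbf A)\ \le_r\ \mathrm{GEN}(H).$$
*If $|B|=2$, then $|A|=3$. Moreover, $\mathbf A$ can be computed from $\mathbf B$, a Turing machine deciding $H$, and a polynomial bound on its running time.*

*Proof.* Apply Propositions 8, 9, 12 and 13 in turn. All four constructions are effective. If $|B|=2$, then $B^2\setminus(B\setminus C)^2$ has three elements. ∎

## 5 The degrees of subpower membership problems

Until Corollary 19 we apply Theorem 14 with $\mathbf B=(\{0,1\},\to)$, so all algebras obtained have three elements.

**Corollary 15.**
1. *The polynomial-time Turing degrees of subpower membership problems of finite algebras are exactly those of the problems $\mathrm{GEN}(H)$.*
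2. *For every finite algebra $\mathbf D$ there is a three-element algebra $\mathbf A$ with $\mathrm{SMP}(\mathbf A)\equiv\mathrm{SMP}(\mathbf D)$.*

*Proof.* Item (1) follows from Observation 2 and Theorem 14. Item (2) follows from Propositions 12 and 13. ∎

**Theorem 16.** *For every $L\in\mathrm{NP}$ there is a three-element algebra $\mathbf A$ with $\mathrm{SMP}(\mathbf A)\equiv L$. In particular, if $\mathrm P\ne\mathrm{NP}$, then some three-element algebra has a subpower membership problem that lies in NP but is neither in P nor NP-complete.*

*Proof.* We may assume that $L\subseteq\{0,1\}^*$. Choose a polynomial $q$ with non-negative integer coefficients and a polynomial-time predicate $\rho$ such that $w\in L$ if and only if $\rho(w,y)$ holds for some $y\in\{0,1\}^{q(|w|)}$. With three new letters $\mathsf S,\mathsf C,\mathsf F$, define the words
$$S(w)=\mathsf S\,w\,0^{q(|w|)},\qquad C(w,y)=\mathsf C\,w\,y,\qquad F(w)=\mathsf F\,w\,0^{q(|w|)}.$$
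They have the same length, and this length determines $|w|$.

Let $H$ be the unary rule system that infers $C(w,y)$ from $S(w)$ if $\rho(w,y)$ holds, and infers $F(w)$ from every $C(w,y)$. Then $w\in L$ if and only if $F(w)\in\mathrm{cl}_H(\{S(w)\})$, so $L\le_1\mathrm{GEN}(H)$.

Conversely, $x\in\mathrm{cl}_H(X)$ holds exactly in the following cases:

- $x\in X$;
- $x=C(w,y)$, $S(w)\in X$ and $\rho(w,y)$ holds;
- $x=F(w)$ and $X$ contains some $C(w,y)$;
- $x=F(w)$, $S(w)\in X$ and $w\in L$.

The first three can be checked in polynomial time, so $\mathrm{GEN}(H)\le_1L$. Now apply Theorem 14 with $r=1$. The last statement follows from Ladner's theorem [17] that NP-intermediate problems exist if P ≠ NP. ∎

**Corollary 17.** *Each of the classes $\Sigma^p_d$ and $\Pi^p_d$ for $d\ge1$, PSPACE and EXPTIME has a complete problem of the form $\mathrm{SMP}(\mathbf A)$ with $|A|=3$.*

*Proof.* For EXPTIME, combine Kozik's algebra [16] with Corollary 15(2).

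Let $\mathcal C$ be one of the other classes. Consider the prenex quantified Boolean sentences $\Phi=\mathsf Q_1v_1\cdots\mathsf Q_Nv_N\,\phi$ whose prefix has the form that makes their evaluation $\mathcal C$-complete. For each $\Phi$ we use words of a common length: a word $S(\Phi)$, and a word $(\Phi,\alpha)$ for each $\alpha\in\{0,1\}^i$ with $0\le i\le N$. Let $H$ be the binary rule system that infers $(\Phi,\alpha)$:

- from $S(\Phi)$, if $i=N$ and $\alpha$ satisfies $\phi$;
- from either one of $(\Phi,\alpha0)$ and $(\Phi,\alpha1)$, if $i<N$ and $\mathsf Q_{i+1}=\exists$;
- from both of them together, if $i<N$ and $\mathsf Q_{i+1}=\forall$.

By induction on $N-i$, we have $(\Phi,\alpha)\in\mathrm{cl}_H(X)$ if and only if
$$\mathsf Q_{i+1}v_{i+1}\cdots\mathsf Q_Nv_N\ \psi(\alpha v_{i+1}\cdots v_N).$$
Here $\psi(\beta)$ says that $(\Phi,\beta')\in X$ for some prefix $\beta'$ of $\beta$ of length at least $i$, or that $S(\Phi)\in X$ and $\beta$ satisfies $\phi$. This predicate is decidable in polynomial time, so $\mathrm{GEN}(H)\in\mathcal C$. Taking $X=\{S(\Phi)\}$ and $i=0$ shows that $\mathrm{GEN}(H)$ is $\mathcal C$-hard. Since $\mathcal C$ is closed under $\le_2$, Theorem 14 finishes the proof. ∎

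The next result shows that the tractable algebras have no effective description.

**Theorem 18.** *It is undecidable whether a three-element algebra $\mathbf A$, given by its operation tables, satisfies $\mathrm{SMP}(\mathbf A)\in\mathrm P$. More precisely, this property is $\Sigma^0_2$-complete.*

*Proof.* The property says that some polynomially clocked machine agrees with the exhaustive closure algorithm on all inputs. So it is in $\Sigma^0_2$.

For hardness, we reduce from the $\Sigma_2^0$-complete problem of deciding whether the $e$-th computably enumerable set $W_e$ is finite [23]. Let $M_0,M_1,\dots$ be a standard enumeration of Turing machines, and put
$$L=\{1^i0^j : M_i\text{ does not accept }1^i0^j\text{ within }2^{i+j}\text{ steps}\}.$$
Then $L\in\mathrm{EXPTIME}$. Every polynomial-time machine errs on $L$ at every sufficiently large input length.

By [16] and Observation 2, there is a rule system $H_\ast$, coming from a finite algebra, and a polynomial-time many-one reduction $g$ from $L$ to $\mathrm{GEN}(H_\ast)$. Repeating a coordinate does not change the answer to a subpower membership instance. So we may assume that the words in $g(w)$ have length exactly $\ell(|w|)$, for a strictly increasing polynomial $\ell$.

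Let $N_e$ be the set of all $n$ such that the enumeration of $W_e$ outputs a new element in its $n$-th step. Let $H_e$ consist of those tuples of $H_\ast$ whose words have length $\ell(n)$ for some $n\in N_e$. From $e$ we can compute a machine for $H_e$ and a polynomial time bound. Hence we can compute the algebra $\mathbf A_e$ of Theorem 14.

If $W_e$ is finite, then $H_e$ is finite, so $\mathrm{GEN}(H_e)$ and $\mathrm{SMP}(\mathbf A_e)$ are in P. Suppose that $W_e$ is infinite and $\mathrm{SMP}(\mathbf A_e)\in\mathrm P$. Then $\mathrm{GEN}(H_e)\in\mathrm P$. Composing with $g$, we get a polynomial-time machine that decides $L$ correctly at all of the infinitely many lengths in $N_e$. This is a contradiction. ∎

Finally, we use the freedom in the choice of $\mathbf B$.

**Corollary 19.** *Let $\mathcal M$ be a strong linear Mal'tsev condition.*
1. *If $\mathcal M$ implies a cube term, then $\mathrm{SMP}(\mathbf A)\in\mathrm{NP}$ for every finite algebra $\mathbf A$ satisfying $\mathcal M$.*
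2. *Otherwise, the three-element algebras constructed in this section can all be chosen to satisfy $\mathcal M$.*

*Likewise, if $\mathbf B$ is any finite idempotent algebra without a cube term, the algebras can be chosen to have a reduct in the variety generated by $\mathbf B$. Their size is then at most $|B|^2$.*

*Proof.* Item (1) is the theorem of Bulatov, Mayr and Szendrei [9]. For the rest, use the algebras of Lemma 4 in Proposition 13 and Theorem 14. ∎

The choice $\mathbf B=(\{0,1\},\to)$ already gives algebras that generate congruence distributive and congruence 3-permutable varieties, since implication algebras have both properties [20].

## 6 Discussion

Theorem 14 concerns algebras with a blocker, and so it says nothing about the tractability question for Mal'tsev algebras [25, 14] or for algebras with few subpowers [13]. It does show that these are the right classes to ask about. By Corollary 19, a strong linear Mal'tsev condition that does not imply a cube term excludes no degree at all.

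One might hope to replace NP by EXPTIME in Theorem 16, but there is an obstruction. Suppose that $\mathrm{SMP}(\mathbf A)$ has polynomial-size circuits. Then $\mathbf b$ is not generated if and only if some polynomial-size circuit accepts a set that contains the generators, is closed under the basic operations, and omits $\mathbf b$. This puts $\mathrm{SMP}(\mathbf A)$ in $\Pi^p_2$. Hence a language over a one-letter alphabet that is polynomial-time Turing equivalent to some $\mathrm{SMP}(\mathbf A)$ must lie in $\Delta^p_3$. So Theorem 16 does not extend to EXPTIME unless all one-letter languages in EXPTIME lie in $\Delta^p_3$.

Our algebras are not idempotent. An idempotent operation cannot reject a coordinate at which all its arguments agree, and our frames rely on such rejections.

**Question 20.** Is every problem in NP equivalent to $\mathrm{SMP}(\mathbf A)$ for a finite idempotent algebra $\mathbf A$? Is tractability decidable for idempotent algebras?

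The algebras $\mathbf A$ above are also given by generators of their clones, and we have no control over their invariant relations. In the setting of CSPs, the relations are the primary object.

**Question 21.** Does Theorem 16 hold for algebras whose clone consists of the polymorphisms of finitely many relations?

## A Two-element algebras

The following routine consequence of Post's classification shows that the size three cannot be lowered.

**Proposition 22.** *If $|A|=2$, then $\mathrm{SMP}(\mathbf A)\in\mathrm P$.*

*Proof.* By [21], up to exchanging $0$ and $1$, the clone of $\mathbf A$ falls into one of the following cases.

1. It contains a near-unanimity operation. By the Baker–Pixley theorem [2], it suffices to test membership in all projections to boundedly many coordinates.
2. It consists of essentially unary operations. Then we can list all generated tuples.
3. It consists of affine operations and contains $x+y+z$. Then membership is a system of linear equations over $\mathbb Z_2$.
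4. It is generated by $\vee$ and possibly constants. Then $\mathbf b$ is generated if and only if it is one of these constants, or the join of the non-empty set of generators below it.
5. It consists of all $f\in\mathcal K$ with $f\ge x_i$ for some $i$. Here $\mathcal K$ is the clone of all operations, of all idempotent ones, of all monotone ones, or of all monotone idempotent ones.

In the last case, $\mathbf b$ is generated if and only if $\mathbf b\ge\mathbf a_i$ for some $i$ and $\mathbf b$ is generated under $\mathcal K$. Indeed, a witnessing $t\in\mathcal K$ can then be replaced by $x_i\vee t$. Since $\mathcal K$ contains the majority operation, case 1 applies. ∎
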